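\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\df}{\operatorname{def}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\title{Invariant embeddings of unimodular planar graphs with few bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an amenable unimodular random graph of finite expected degree that has a locally finite embedding in the plane. We prove that it has an isometry-invariant locally finite embedding in the Euclidean plane with at most three bends per edge, in which an arbitrarily high proportion of the edges are straight. We also construct such a graph, a one-ended triangulation of bounded degree, that has no invariant embedding with at most one bend per edge. Thus F\'ary's theorem has no invariant version, and the optimal number of bends is two or three. The same triangulation cannot be represented by an invariant tiling with convex tiles.
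\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Every finite simple planar graph can be drawn with straight edges \cite{Fa}. How much of this remains true for an infinite random planar graph, if the drawing must have an isometry-invariant law?

Benjamini and Tim\'ar \cite{BT} proved that a one-ended unimodular planar graph of finite expected degree has an invariant locally finite embedding in $\R^2$ if and only if it is amenable. Tim\'ar and T\'oth \cite{TT} extended this to all graphs that have a locally finite planar embedding. The edges in these constructions are broken lines, with no bound on the number of bends. We show that a universal bound is possible. All random graphs below are infinite, connected and simple.

\begin{theorem}\label{three}
Let $(G,o)$ be a unimodular random graph of finite expected degree that almost surely has a locally finite planar embedding. Then $G$ has an isometry-invariant locally finite embedding in $\R^2$ with at most three bends per edge if and only if it is amenable. In that case, for any $\eps>0$, the embedding can be chosen so that all edges at the root are straight with probability at least $1-\eps$.
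\end{theorem}

This applies to every amenable one-ended unimodular planar graph of finite expected degree, such as the simple Uniform Infinite Planar Triangulation (UIPT) \cite{AS}. The bends cannot be removed, or even reduced to one.

\begin{theorem}\label{one}
There is an ergodic amenable unimodular one-ended planar triangulation of bounded degree that has no translation-invariant locally finite embedding in $\R^2$ with at most one bend per edge.
\end{theorem}

\begin{corollary}\label{convex}
This triangulation cannot be represented by an invariant locally finite tiling of $\R^2$ with convex polygons.
\end{corollary}

So the infimum of the mean number of bends per edge is always $0$, but it need not be attained. The best constant in Theorem \ref{three} is two or three. We have not been able to decide which.

\subsection{Definitions}

We follow \cite{AL,BT}. A random rooted graph $(G,o)$, possibly decorated, is \emph{unimodular} if it satisfies the Mass Transport Principle (MTP):
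$\E\sum_v f(G,o,v)=\E\sum_v f(G,v,o)$ for all nonnegative isomorphism-invariant measurable $f$. It is \emph{amenable} if for every $\eps>0$ there is a jointly unimodular vertex set $U$ such that $\PP(o\in U)<\eps$ and all components of $G-U$ are finite.

An embedding is \emph{locally finite} if every bounded set meets finitely many edges. An \emph{invariant embedding} of $(G,o)$ is a random embedded graph with an invariant law and finite positive vertex intensity, whose Palm version is distributed as $(G,o)$ when viewed as a rooted graph. The Palm version is unimodular with the embedding as a decoration \cite[Example 9.5]{AL}. A tiling represents the graph in which two tiles are adjacent when they share a boundary segment. An invariant tiling is rooted by taking the Palm version with respect to a uniform point in each tile.

An edge has \emph{at most $b$ bends} if it is a broken line of at most $b+1$ segments. We write $N^j[A]$ for the set of vertices within distance $j$ of $A$, and $N[A]=N^1[A]$.

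\subsection{Connections to past research}

The closest results are those of \cite{BT,TT}. Their hyperbolic embeddings of nonamenable graphs come from circle packings, so the edges there can be geodesic. Khezeli \cite{Kh} found an amenable triangulation of bounded degree with no invariant circle packing, using its symmetry and the rigidity of circle packings. A circle packing gives a straight-line embedding, so Theorem \ref{one} excludes a much larger class of representations.

As in \cite{BT}, our embedding is built along an exhaustion by finite pieces. Related decompositions of amenable triangulations appear in \cite{HST}. To draw the pieces we use bipolar orientations \cite{RT}, canonical orderings \cite{Ka,Sch}, and the idea of turning a topological book embedding into a drawing with few bends \cite{KW,DDLW}. The new difficulty is that the pieces must fill the plane with summable waste, while no edge collects bends at many scales.

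Kleist \cite{Kl} showed that every finite plane graph can be drawn with one bend per edge and prescribed face areas. Accordingly, the obstruction in Theorem \ref{one} involves the shapes of the faces as well as their areas.

\section{Nested cycles in amenable triangulations}\label{nested}

In this section and the next, $G$ is an amenable unimodular one-ended simple triangulation of the plane, of finite expected degree.

\begin{lemma}\label{holes}
Let $\Delta$ be either $G$, or an induced cycle $C$ of $G$ together with its nonempty inside. Let $A$ be a connected vertex set of $\Delta$, containing $C$ in the second case, such that the components of $\Delta-A$ are finite. Let $H$ be the subgraph of $\Delta$ induced by $N[A]$. Call a face of $H$ a \emph{hole} if it is not a face of $\Delta$. Then $H$ is $3$-connected, and every hole is bounded by an induced cycle disjoint from $A$.
\end{lemma}

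\begin{proof}
Since $H$ is induced, every triangle in a hole has a vertex outside $H$. Hence the boundary of a hole avoids $A$. Adjacent triangles of a hole share a vertex outside $H$, so the vertices in a hole form one finite component of $\Delta-H$. The boundary of a hole is connected because $H$ is.

Let $X$ be a set of one or two vertices. If $X\cap A=\emptyset$, then $H-X$ is connected, as $A$ is connected and dominates $H$. Otherwise, at most $|X|-1$ vertices of $X$ lie on the boundary of any hole. The graph $\Delta$ is $3$-connected, so any two vertices of $H-X$ are joined by a path in $\Delta-X$. We replace each passage of this path through a hole by a detour along the boundary, avoiding $X$. This is possible if $|X|=1$. So $H$ is $2$-connected and the holes are bounded by cycles, which makes it possible for $|X|=2$ as well. Finally, facial cycles of a $3$-connected plane graph are induced.
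\end{proof}

By \cite[Theorem 1]{Ti}, applied to each ergodic component, $G$ has a jointly unimodular one-ended spanning tree. Take sets $U_j$ as in the definition of amenability, with $\eps=2^{-j}$. Let $W^k$ be the set of vertices that have a descendant in the tree, possibly themselves, in $\bigcup_{j\ge k}U_j$. Then $W^k$ is connected, and the components of $G-W^k$ are finite. Also $W^k\downarrow\emptyset$, because each vertex has finitely many descendants. Thus $\PP(o\in N^j[W^k])\to0$ for each fixed $j$.

For a subsequence $W_0\supset W_1\supset\cdots$, to be chosen later, put
$$A_n=\bigcup_{m\ge n}N^{2(m-n)}[W_m].$$
These sets are connected, and $N^2[A_{n+1}]\subset A_n$. Call the holes of $G[N[A_n]]$ the \emph{$n$-rooms}, and the holes of $G[N^2[A_n]]$ the \emph{$n$-cells}. Every $n$-cell lies in an $n$-room, and every $n$-room lies in an $(n+1)$-cell. In both cases the two boundary cycles are disjoint. We write $|Q|$ for the number of vertices inside a room or cell $Q$.

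\section{Invariant embeddings with three bends per edge}

We will draw the cells of a room in one row, and the rooms of a cell in two rows of almost equal length.

Let $C$ be an induced cycle with nonempty inside. A \emph{split} of $C$ is an ordered partition $(R,B)$ of its vertices into two nonempty paths. A \emph{box} for this split is a crossing-free drawing, in an axis-parallel rectangle, of the vertices and edges inside $C$. It must agree with the planar structure of $G$ up to reflection. The edges with an end on $C$ stop at distinct points of the boundary of the rectangle, called \emph{ports}. We require the following.
\begin{itemize}
\item[(B1)] An edge with no end on $C$ has at most three bends.
\item[(B2)] An edge with an end in $R$ has at most two bends, and reaches the top side by a vertical segment.
\item[(B3)] An edge with an end in $B$ has at most one bend, and reaches the bottom side by a vertical segment.
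\end{itemize}
A box can always be enlarged by adding margins and prolonging the vertical segments.

Let $\Gamma$ be a finite plane multigraph with vertices $s,t$ on its outer face. A \emph{bipolar orientation} is an acyclic orientation whose only source is $s$ and whose only sink is $t$. We picture the edges as pointing downwards. We use the following standard facts \cite{RT}. Such an orientation exists if $\Gamma+st$ is $2$-connected. The incoming edges at each vertex are consecutive. Each face, including the outer one, is bounded by a left and a right directed path with common endpoints.

For an inner face $f$, let $R(f)$ be its right path without the last vertex, and let $B(f)$ be the rest of its boundary.

\begin{lemma}\label{row}
Let $\Gamma$ have a bipolar orientation. Suppose that some inner faces, none incident with $s$, are \emph{filled}. This means that each of them is an induced cycle of $G$ together with its inside, where a path of the cycle may have been contracted to $t$. Suppose that each filled face $f$ has a box of height $h$ and length $\ell(f)$ for the split $(R(f),B(f))$.

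Then $\Gamma$ and the contents of the filled faces can be drawn in a rectangle of height $h+4$ and length $\sum_f\ell(f)+4$, with $s$ and $t$ replaced by ports. The edges at $s$ satisfy {\rm (B2)}, those at $t$ satisfy {\rm (B3)}, and the others satisfy {\rm (B1)}. Edges from $s$ to $t$ are vertical segments. A copy of each given box appears at distance at least $1$ from the boundary. Moreover:
\begin{itemize}
\item[(i)] Above a certain horizontal line there are only the vertical end segments of the edges at $s$. If the leftmost incoming edge of a vertex comes from $s$, then the vertex lies on this line and the edge is vertical.
\item[(ii)] If the $k$ rightmost edges at $s$ are not leftmost incoming edges, then their vertical end segments lie to the right of all vertices, boxes and other ports.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink the content of each filled face $f$ to a point $k_f$. Direct its edges from $R(f)$ to $k_f$ and from $k_f$ to $B(f)$. Let $T$ consist of the leftmost incoming edge in $\Gamma$ of each vertex other than $s,t$. This is a tree rooted at $s$. Let $\gamma$ be a curve that runs closely around $T$, from the left of $s$ to its right. It crosses each edge outside $T$ once near each end that lies in $T$. We make two observations.

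First, let $v\ne s,t$ be a vertex of $\Gamma$. The edges outside $T$ directed to $v$ are the other incoming edges of $\Gamma$, and the edges from those $k_f$ for which $f$ ends at $v$ or has $v$ as an inner vertex of its left path. Around $v$, these follow the tree edge consecutively. So $\gamma$ crosses them one after another, just before it leaves $v$ for the last time.

Second, all but the last edge of the right path of $f$ lie in $T$. So $\gamma$ crosses the edges into $k_f$ consecutively.

We may therefore pull $\gamma$ through every such $v$ and through every $k_f$, removing these crossings. Straighten $\gamma$ to a horizontal line, with $T$ above it. The edges of $T$ and the edges into the $k_f$ now lie above the line. The edges out of the $k_f$ lie below it. Every other edge crosses it exactly once, downwards.

Give each edge into $k_f$ its own endpoint. The upper arcs then form a tree, consisting of $T$ and some extra leaves. Each node other than $s$ is the last point of the interval formed by itself and its descendants. The lower arcs do not cross, and none of them passes under an arc going to $t$.

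Take a horizontal strip of height $h$. Following the order along $\gamma$, place in it the box of $f$ for each $k_f$, reflected if necessary, and reserve a thin vertical slab for each vertex and each crossing point. The slabs have total width $1$. Put each node of depth $j\ge1$ of the upper tree at height $1/j$ above the strip, over its port or the middle of its slab. Draw the edges at $s$ vertically upwards, and the other upper arcs as segments. Disjoint subtrees occupy disjoint intervals, so there are no crossings, and the vertical half-line below each node is free. Join the top ports of the boxes vertically to their nodes.

In the unit band below the strip, take the graph of a strictly concave function. Extend the bottom ports and the crossing points vertically down to this curve. For each vertex $v$, choose one point of the curve for each lower arc ending at $v$. Choose them in the order of these arcs and very close to the vertical through $v$, and join them to $v$ by segments. Draw the lower arcs as chords of the curve, and continue the edges to $t$ vertically downwards. This creates no crossings. Finally add margins.

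Outside the given boxes, an edge can bend once at a leaf of the upper tree and twice at the ends of a chord. So an edge of $\Gamma$ has at most three bends. An edge into $k_f$ adds one bend to at most two, and an edge out of $k_f$ adds two to at most one. Edges at $s$ do not bend at the leaf, and edges at $t$ have no chord. Properties (i) and (ii) follow from the construction.
\end{proof}

Call a cell \emph{flexible} with given height and length if, for any distinct vertices $p,q$ of its boundary, it has a box of that size for some split with $p\in R$ and $q\in B$.

\begin{lemma}\label{room}
Suppose that each $n$-cell $Q$ in an $n$-room $D$ is flexible with height $h$ and length $\ell(Q)$. Then $D$ has, for every split, a box of height $h+4$ and length $\sum_Q\ell(Q)+4$.
\end{lemma}

\begin{proof}
Let $(R,B)$ split the boundary $C$ of $D$, and let $L$ be the set of vertices inside $C$ that are adjacent to $C$. List the edges from $C$ to $L$ in cyclic order, those from $R$ first. Consecutive edges bound a triangle, so their ends in $L$ trace a walk around the outer face of $G[L]$ that visits all of $L$. Thus $G[L]$ is connected and outerplanar. The cells in $D$ are among its inner faces.

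Number $L$ in the order of first visits. Call a vertex \emph{early} if it is adjacent to $R$, and \emph{late} otherwise. The early vertices form an initial segment, and the late ones are adjacent to $B$. The first vertex is adjacent to both $R$ and $B$.

Take the blocks of $G[L]$ outwards from the first vertex, and start each block with the edge between its lowest and highest vertices. In this way $G[L]$ is built by steps of two kinds.
\begin{enumerate}
\item Attach a pendant edge $xy$, where the new vertex $y$ is higher than $x$.
\item Attach a face along an existing edge, whose ends are the lowest and highest vertices of the face. The other vertices are new, and increase along the boundary.
\end{enumerate}
We maintain a linear order $\prec$ on the vertices built so far, with all early vertices preceding all late ones. We also require that each vertex has a neighbor that precedes it or lies in $R$, and a neighbor that follows it or lies in $B$.

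In step (1), put $y$ immediately before $x$ if $y$ is early, and put it last otherwise.

In step (2), let $a\prec b$ be the ends of the existing edge. Partition the boundary of the face into paths $F\ni a$ and $F'\ni b$ as follows. If both types of vertices occur, let $F$ be the early ones and $F'$ the late ones. If all are early, let $F'=\{b\}$. If all are late, let $F=\{a\}$.

Choose any $x\in F$ and $y\in F'$, and orient both sides of the face from $x$ to $y$. In the order $\prec$, replace $a$ by a linear extension of the oriented path $F$, and $b$ by one of $F'$. The requirements are preserved, since $x$ is either old or early, and $y$ is either old or late.

With this choice, $R(f)$ will be the clockwise arc $[x,y)$. Let $p$ and $q$ be the clockwise last vertices of $F$ and $F'$. As $(x,y)$ ranges over $F\times F'$, we obtain every split with $p\in R(f)$ and $q\in B(f)$. If the face is a cell, we choose one that has a box of the given size.

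In $G[C\cup L]$, contract $R$ to $s$ and $B$ to $t$. The order $\prec$ defines a bipolar orientation. Apply Lemma \ref{row} and erase the two remaining edges of $C$.
\end{proof}

For the next step we need canonical orderings; see \cite[Section 3]{Sch} for this formulation.

\begin{theorem}[Kant \cite{Ka}]\label{kant}
Let $qp$ and $qq'$ be distinct edges on the outer face of a finite $3$-connected plane graph $H$. There are $2$-connected induced subgraphs $S_1\subset\dots\subset S_k=H-p$ with the following properties. The graph $S_1$ bounds the inner face at $qq'$, each $H-S_i$ is connected, and $S_{i+1}-S_i$ is a single vertex or a path whose vertices have degree two in $S_{i+1}$.
\end{theorem}

\begin{lemma}\label{cell}
Suppose that each $n$-room $D$ in an $(n+1)$-cell $Q$ has, for every split, a box of height $h$ and length $\ell(D)$. Let $W=\sum_D\ell(D)$. Let $J$ be the largest total length of rooms in $Q$ that have a common boundary vertex. Then $Q$ is flexible with height $2h+20$ and length $W/2+J+20$.
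\end{lemma}

\begin{proof}
Let $C$ be the boundary of $Q$, and let $H$ be the graph induced by the vertices of $N[A_n]$ on or inside $C$. By Lemma \ref{holes}, $H$ is $3$-connected, and its holes, which are the rooms in $Q$, avoid $C$. Since $C$ bounds a face of $H$, the graph $H-C$ is connected.

Given $p,q\in C$, add the edge $pq$ in the outer face if it is missing, and apply Theorem \ref{kant}. The inner faces of each $S_i$ are faces of $H$, and the faces added in one step have a common vertex. The total length of the rooms in $S_i$ therefore grows from $0$ to $W$ in steps of at most $J$. Choose $S=S_i$ for which it lies in $[W/2,W/2+J]$, and let $Y=H-S$.

Both $S$ and $Y$ are connected, so $S\cap C$ is a path. It contains $q$ and has distinct ends $b_0,b_1$. Reflecting if necessary, assume that $b_1\ne q$, with $b_0$ on the left and $b_1$ on the right. As $C$ is induced, the outer cycle of $S$ consists of $S\cap C$ and a nonempty path $P=w_1\dots w_m$ inside $C$, where $w_1$ is adjacent to $b_0$ and $w_m$ to $b_1$. We use the split
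$$R=(Y\cap C)\cup\{b_1\},\qquad B=(S\cap C)-b_1.$$

\emph{The upper row.} Take the edges of $H-b_0$ with an end in $Y$, together with $P$ and the edge $b_1w_m$. Contract $R$ to $s$ and $P$ to $t$. The resulting graph has no loops and no cut vertex. Indeed, every component of $Y-C$ is adjacent to $R$ because $Y$ is connected, and to $P$ because $H-C$ is connected. Any other cut vertex would separate $H$ together with $b_0$.

Choose a bipolar orientation. The right boundary is the edge $b_1w_m$, so the neighbors of $b_0$ in $Y-C$ lie on the left boundary. Add their edges to $b_0$, treating these as edges from $s$. They become the leftmost edges at $s$, and the leftmost incoming edges of their heads. Apply Lemma \ref{row}, with the rooms outside $S$ as the filled faces.

\emph{The lower row.} In $S-b_1$, contract $B$ to $t$. After adding an edge $w_mt$, this graph has no cut vertex. The vertex $t$ is not one, because $H-C$ is connected. Suppose another vertex $v$ cut off a set from $w_m$ and $t$. This set would avoid the path $w_m\dots w_1t$, so $\{v,b_1\}$ would separate $H$.

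Hence there is a bipolar orientation with source $w_m$ and sink $t$, whose left boundary is $w_m\dots w_1t$. Add a new source $s$. On the left, join it to each $w_i$ by an auxiliary edge. On the right, add the edges from $b_1$ to $S-C-w_m$, treating them as edges from $s$. The auxiliary edges are leftmost incoming edges, and the other edges at $s$ are not. Apply Lemma \ref{row}, with the rooms in $S$ as the filled faces.

\emph{Assembling the rows.} Place the upper drawing above the lower one. By (ii), we can align them near their right ends so that the edges of $b_1$ in the lower row pass to the right of the upper rectangle. Prolong these edges to the top.

Erase the auxiliary edges. By (i), the vertices $w_1,\dots,w_m$ lie on a horizontal line, in this order, and are visible from above. Join each bottom port of the upper row to its vertex $w_i$ by a segment. These segments respect the left-to-right order, so they do not cross. The edges completed in this way have at most two bends.

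It remains to reroute the edges of $b_0$ in the upper row. By (i), their other ends $y_1,y_2,\dots$ lie from left to right on a horizontal line, to the left of all other top ports. Fix a small $\eta>0$. Join $y_j$ to the point at height $j\eta$ above that line and at distance $j\eta$ to the left of both rectangles, and continue vertically to the bottom. These edges have one bend and cross nothing.

We have obtained a box for $(R,B)$. The two rows have length at most $W/2+J+4$, which gives the stated size.
\end{proof}

\begin{lemma}\label{base}
Every $0$-cell has, for every split, a box that is a unit square and in which all edges with no end on the boundary cycle are straight.
\end{lemma}

\begin{proof}
Give each edge from the boundary cycle to the inside its own outer endpoint. Join these endpoints in a cycle, and add a diagonal in each quadrilateral face. This gives a simple triangulated disc without chords. By Tutte's theorem \cite{Tu}, it has a straight-line drawing with any strictly convex polygon as its boundary. Put the endpoints coming from $R$ on the upper half of a circle in the square, and the others on the lower half. Erase the added edges, and continue vertically from the circle to the sides of the square.
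\end{proof}

\begin{theorem}\label{tri}
For every $\eps>0$, the triangulation $G$ has an isometry-invariant locally finite embedding with at most three bends per edge, in which all edges at the root are straight with probability at least $1-\eps$.
\end{theorem}

\begin{proof}
Lemmas \ref{base}, \ref{room} and \ref{cell} recursively assign a length $\ell$ to each room and cell. All $n$-cells get the same height $h_n=O(2^n)$. By induction, $\ell(D)\le c_n|D|$ for every $n$-room $D$, where the constant $c_n$ does not depend on the choice of the $W_m$.

\emph{The area per vertex.} Let $\lambda_n=\E[\ell(Q)/|Q|]$, where $Q$ is the $n$-cell with $o$ inside, and the ratio is $0$ if there is no such cell. Let $\delta_n=\PP(o\in N^3[A_n])$. Every $n$-room and $n$-cell has a vertex of $N^3[A_n]$ inside it. By the MTP, the number of each per vertex is at most $\delta_n$.

For a number $M_n$, call a vertex \emph{heavy} if it lies in a component of $G-W_n$ with more than $M_n$ vertices. Let $\beta_n$ be the probability that $o$ is heavy. The insides of $n$-rooms with a common boundary vertex lie in one component of $G-W_n$. So in Lemma \ref{cell}, $J$ is at most $c_nM_n$ plus $c_n$ times the number of heavy vertices inside $Q$. The MTP gives
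$$\lambda_{n+1}\le\lambda_n/2+2\delta_n+(c_nM_n+20)\delta_{n+1}+c_n\beta_n .$$
Also $\delta_n\le\sum_{m\ge n}\PP(o\in N^{2m+3}[W_m])$. Choosing $W_0,M_0,W_1,M_1,\dots$ in this order, we can make $\delta_0<\eps$ and each of the last three terms at most $4^{-n}$. Then $2^n\lambda_n$ is bounded, and
\begin{equation}\label{area}
\sup_n h_n\lambda_n<\infty .
\end{equation}

\emph{The embedding.} Using i.i.d.\ labels to break ties, fix a finite list of boxes for each room and cell: one box per split for a room, and one per pair $(p,q)$ for a cell. We do this recursively, so that each listed box contains copies of listed boxes of the rooms or cells immediately below it.

Choose a uniform listed box for each $N$-cell. This determines compatible choices at all lower levels. The lists are finite, so we can take a subsequential weak limit as $N\to\infty$, jointly with the decorated graph. The limit is a unimodular choice of boxes that is compatible at all levels.

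By Borel--Cantelli, each edge is inside an $n$-cell for all large $n$. Each box lies at distance at least $1$ from the boundary of the next one. So the boxes around $o$ exhaust the plane. Their union is a locally finite embedding of $G$ with at most three bends per edge, defined up to isometry and jointly unimodular with $G$. If $o\notin N^3[A_0]$, all edges at $o$ are straight.

\emph{Invariance.} Put $o$ at the origin and apply an independent uniform element of $O(2)$. Call the result $\omega$. For $z\in\R^2$, let $Q$ be the cell of lowest level whose rectangle contains $z$. Set $\kappa(v,z)=1/|Q|$ for $v$ inside $Q$, and $0$ for other $v$. Then $\sum_v\kappa(v,z)=1$ for almost every $z$. By the MTP and \eqref{area},
$$\bar\kappa:=\E\int\kappa(o,z)\,dz=\lim_n h_n\lambda_n\in(0,\infty).$$
Define a random embedded graph $\mathcal D$ by
$\E F(\mathcal D)=\bar\kappa^{-1}\E\int\kappa(o,z)F(\omega-z)\,dz$. For every measurable $g\ge0$, the MTP gives
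$$\E\sum_{v\in\mathcal D}g(\mathcal D-v,v)=\bar\kappa^{-1}\,\E\int g(\omega,x)\,dx .$$
Thus $\mathcal D$ is translation-invariant, with intensity $1/\bar\kappa$ and Palm version $\omega$; this is the inversion formula of \cite{Me}. Its law is also invariant under $O(2)$.
\end{proof}

\section{Triangulations that cannot be drawn evenly with one bend}

A \emph{pattern} $\Pi$ is a finite simple triangulation of a triangle in which some inner faces are marked. Let $|\Pi|$ be the number of marked faces. To add a \emph{collar} is to surround the outer triangle by a new one, and join the two by six edges as in the octahedron. The six new faces are unmarked. The pattern $\Pi\circ\Pi'$ is obtained by identifying each marked face of $\Pi$ with the outer triangle of a copy of $\Pi'$. Its marked faces are those of the copies.

In this section a \emph{drawing} is a plane drawing with at most one bend per edge and with the prescribed outer face. Every triangle then bounds a hexagon, possibly with straight angles.

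Fix $r>0$. The \emph{core} $f^r$ of a marked face $f$ is the set of its points at distance more than $r$ from its boundary. For a union $X$ of faces, let $n(X)$ be the number of marked faces in it. Its \emph{defect} is
$$\df(X)=\area\Bigl(X\setminus\bigcup_f f^r\Bigr)+\sum_f|\area(f^r)-1|,$$
where $f$ runs over the marked faces in $X$. The defect is additive in $X$, it does not increase when $r$ decreases, and $|\area(X)-n(X)|\le\df(X)$.

We first show that small defect forces certain patterns to contain large discs. We then show that nested hexagons cannot grow by such discs at many different scales.

Start with a triangle, and seven times in succession put a vertex in every face and join it to the three corners. Mark all $m=3^7=2187$ faces and add a collar. This pattern $\Sigma$ has $1099$ vertices. Let $\Sigma^k$ be its $k$-fold composition, with $\Sigma^0$ a single marked triangle.

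\begin{lemma}\label{fat}
Let $r,\rho>0$, and let $k$ be large enough. If a drawing of $\Sigma^k$ has defect at most $m^k/200$, then its outer hexagon contains a disc of radius $\rho$.
\end{lemma}

\begin{proof}
Suppose that it does not. The hexagon is a union of four triangles, each contained in a strip of width $3\rho$. Choose the vertical direction at an angle of at least $\pi/8$ to all four strips. Then vertical segments in the hexagon have length at most $32\rho$.

For $z$ in an open marked face of $\Sigma^j$, let $\chi_j(z)$ be the length of the vertical chord of this face through $z$. Put $\chi_j(z)=0$ for other $z$. Fix $j<k$ and a marked face $X$ of $\Sigma^j$, and consider the copy of $\Sigma$ drawn in $X$. Let $X^-=\{z\in X:\chi_{j+1}(z)\le\frac34\chi_j(z)\}$. We claim that
\begin{equation}\label{shrink}
\area(X^-)\ge n(X)/50-\df(X).
\end{equation}

The vertical lines through the corners cut $X$ into at most $15$ trapezoids. Starting from the wide end of each, cut off at most four pieces, in each of which the vertical chords vary in length by a factor of at most $2$. We get at most $60$ trapezoids that cover all but $1/256$ of the area of $X$.

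Let $Z$ be one of them. Its \emph{midline} consists of the midpoints of its vertical chords. Call an abscissa \emph{cut} if an edge of our copy of $\Sigma$ meets the middle half of the chord over it. Such a chord lies in $X^-$, apart from its endpoints.

Suppose an edge meets the midline at a point $w$. The edge has at most one bend, so $w$ lies on a segment that has a vertex as one endpoint. Follow this segment from $w$ until it reaches the vertex or a vertical side of $Z$. Call the abscissa where it stops the \emph{anchor} of $w$. The first quarter of the way is over cut abscissas, because the chord lengths vary by a factor of at most $2$.

For each anchor, take the smallest interval containing it and the abscissas of all points with this anchor. At least a quarter of this interval is cut. The union $I$ of these intervals is covered by a subfamily with overlap at most $2$. So its length is at most $8$ times that of the cut set, and the part of $Z$ over $I$ has area at most $16\area(X^-\cap Z)$.

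If $Z$ contains $v$ vertices off its vertical sides, the complement of $I$ consists of at most $v+3$ intervals. Over each of them, the midline stays in one face. Call the faces that occur in this way \emph{visible}. Over all the trapezoids, there are at most $1099+180<0.6m$ visible faces. So the marked faces that are not visible have total area at least $0.4n(X)-\df(X)$.

A point of such a face is outside the trapezoids, or over some $I$, or on a chord whose midpoint is in another face. In the last case it lies in $X^-$. Therefore
$$0.4n(X)-\df(X)\le\area(X)/256+17\area(X^-),$$
which implies \eqref{shrink}.

Sum \eqref{shrink} over $X$ and discard the points outside the cores. For each $j<k$, the inequality $\chi_{j+1}\le\frac34\chi_j$ then holds on a subset of the cores of area at least $m^k/100$. The cores have total area at most $2m^k$, and on them $2r\le\chi_k\le\dots\le\chi_0\le32\rho$. Hence $k\le200\log_{4/3}(16\rho/r)$, which fails for large $k$.
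\end{proof}

A \emph{gap} of a hexagon is the distance from a corner to another corner, or to a side not incident with it. There are at most $39$ gaps.

\begin{lemma}\label{gap}
For all $\rho,a>0$ there is a $\Lambda$ with the following property. If $D\subset D'$ are hexagons, and $D'\setminus D$ has area at most $a$ and contains a disc of radius $10\rho$, then $D$ or $D'$ has a gap in $[\rho,\Lambda]$.
\end{lemma}

\begin{proof}
Let $\rho=1$, and suppose that there are counterexamples for $\Lambda\to\infty$, with the disc centered at the origin. Pass to a subsequence along which each corner converges or tends to infinity, and each side converges to a possibly empty closed subset of a line. We may also assume that, off the limit sides, the hexagons converge to sets $E\subset E'$.

The limit sides avoid the open disc, and two limit sides of the same hexagon do not cross. The set $E'\setminus E$ has finite area and is a union of cells of a finite line arrangement, up to a null set. So $E$ and $E'$ agree far away.

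Every gap is either less than $1$ or tends to infinity. So if $E$ has a finite corner $p$, then the closed unit ball around $p$ contains all finite corners of $E$ and meets all its sides. Otherwise the sides of $E$ are parallel lines. The same holds for $E'$, whose finite corner we denote by $p'$ if there is one.

For generic $y$ with $|y|<5$, let $\sigma_y$ be the ray from $y$ that points away from $p$. If there is no $p$, let it have a fixed direction parallel to the sides of $E$.

Suppose that the line of some side of $E$ crosses $\sigma_y$ at $w$. Then $p$ exists, and the side contains a point $p+e$ with $|e|\le1$. By similar triangles, the segment from $p+e$ to $w$ contains a point $y'$ with $|y'-y|\le1$. Since $y'$ is in the disc, the side itself does not contain $w$. Hence $\sigma_y$ avoids $E$.

It follows that $\sigma_y$ leaves $E'$ at some point $w$. We claim that $p'$ exists and is within distance $2$ of $\sigma_y$. This is clear if $|w-p'|\le1$. Otherwise, the boundary between $E'$ and its complement continues from $w$ along a half-line, since all finite corners lie in the unit ball around $p'$. As $E$ and $E'$ agree far away, this line carries a side of $E$. By the previous paragraph, it contains a point $y'$ of the disc with $|y'-y|\le1$. So the side of $E'$ through $w$ ends between $w$ and $y'$, at a corner within distance $1$ of $\sigma_y$. This proves the claim.

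However, we can choose two such points $y$ whose rays are at distance more than $4$ from each other. This is a contradiction.
\end{proof}

\begin{proposition}\label{pattern}
There is an $\eps_0>0$ such that for every $r>0$ there is a pattern $\Pi$ with a collar, all of whose drawings have defect greater than $\eps_0|\Pi|$. It has at most $10|\Pi|$ vertices, its degrees are bounded by an absolute constant, and each of its non-facial triangles encloses a marked face.
\end{proposition}

\begin{proof}
Let $K=200$, $k_0=0$, $T_0=1$ and $\rho_1=1$. For $i=1,\dots,K$, take $k_i>k_{i-1}$ from Lemma \ref{fat} for the radius $10\rho_i$, and put $T_i=m^{k_i}$. Take $\Lambda_i\ge\rho_i$ from Lemma \ref{gap} for $\rho_i$ and $a=(K+2)T_i$, and choose $\rho_{i+1}>\Lambda_i$. Write $T=T_K$.

Add $2T+1$ successive collars to an unmarked triangle. For $1\le t\le2T$, insert $\Sigma^{k_i}$ in one face of the $t$-th collar, where $i$ is the largest index such that $T_i$ divides $t$. This defines $\Pi$. We have $2T\le|\Pi|\le2(K+1)T$. The last sentence of the proposition follows from the construction. For the degrees, note that no marked face of $\Sigma$ touches its outer triangle.

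Put $\eps_0=1/(8000(K+1))$, and suppose that some drawing has defect at most $\eps_0|\Pi|$. Let $D_0\subset D_1\subset\cdots$ be the hexagons bounded by the successive triangles. Fix $i\ge1$, let $t$ be uniform in $\{0,\dots,T-1\}$, and put $X=D_{t+T_i}\setminus D_t$.

Each collar lies in $X$ with probability at most $T_i/T$, so $\E\df(X)\le T_i/4000$. If $i<K$, the interval $(t,t+T_i]$ contains a multiple of $T_{i+1}$ with probability at most $1/m$. So, with probability at least $0.9$, there is no such multiple and $\df(X)\le T_i/200$.

On this event, $X$ contains a copy of $\Sigma^{k_i}$, and hence a disc of radius $10\rho_i$. Also $n(X)\le(K+1)T_i$, so $\area(X)\le(K+2)T_i$. By Lemma \ref{gap}, $D_t$ or $D_{t+T_i}$ has a gap in $[\rho_i,\Lambda_i]$.

Thus at least $0.45T$ of the hexagons $D_0,\dots,D_{2T-1}$ have a gap in $[\rho_i,\Lambda_i]$. These $K$ intervals are disjoint, so the hexagons have at least $90T$ gaps in total. But they have at most $78T$.
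\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{three}]
The necessity of amenability is part of \cite[Theorem 1]{TT}.

Suppose that $G$ is amenable. By \cite[Proposition 1.1]{TT}, there is an amenable unimodular one-ended triangulation $(G^+,o^+)$ of finite expected degree, with a subgraph $S$ of positive density. Conditioned on $o^+\in S$, the pair $(S,o^+)$ is distributed as $(G,o)$.

We may assume that $G^+$ is simple. Otherwise, subdivide twice each edge outside $S$. In each face, with boundary walk $x_1\dots x_k$, put a wheel with rim $y_1\dots y_k$, and join $y_i$ to $x_i$ and $x_{i+1}$. This adds a bounded number of vertices per edge. So the stated properties are preserved after the usual rerooting \cite[Example 9.8]{AL}.

Apply Theorem \ref{tri} to $G^+$ with $\eps\,\PP(o^+\in S)$ in place of $\eps$, and erase everything outside $S$.
\end{proof}

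\begin{proof}[Proof of Theorem \ref{one}]
Let $G_1$ be the octahedron. Given $G_n$, with $v_n$ inner vertices, let $\Pi_n$ be the pattern of Proposition \ref{pattern} for $r_n=(nv_n)^{-1/2}$. Put $G_{n+1}=\Pi_n\circ G_n$. Call the copies of $G_n$ in the later graphs \emph{$n$-blocks}. The collars keep the degrees uniformly bounded, and
$$2v_n\le|\Pi_n|v_n\le v_{n+1}\le|\Pi_n|(v_n+10).$$
So the proportion of the inner vertices of $G_N$ that are inside $n$-blocks is at least $\prod_{j\ge n}v_j/(v_j+10)$, which tends to $1$ as $n\to\infty$.

Let $(G,o)$ be an ergodic component of a subsequential local limit of the uniformly rooted $G_N$. We take a component in which every vertex is inside an $n$-block for all large $n$, as holds for almost every component. Then $G$ is an amenable unimodular one-ended triangulation of bounded degree.

The blocks are determined by the graph. Indeed, a triangle that does not bound an $n$-block is a face, or lies properly in an $n$-block, or properly encloses one. So the $n$-blocks are bounded by exactly those triangles that enclose $v_n$ vertices.

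Suppose that $G$ has a translation-invariant locally finite embedding with at most one bend per edge and intensity $\lambda$. By $3$-connectivity and local finiteness, each block is drawn inside its boundary triangle. Also, the blocks around any vertex exhaust the plane, since only finitely many of their boundaries meet a given disc.

We work with the Palm version. Let $a(v)$ be one third of the total area of the faces at $v$, so that $\E a(o)=1/\lambda$. Let $Y_n$ be the average of $a$ over the inner vertices of the $n$-block that has $o$ inside, and let $Y_n=a(o)$ if there is no such block. By the MTP, this is a reverse martingale. It converges in $L^1$ to some $Y>0$, which does not depend on the choice of the root.

Let $X_n$ be the area of the same block divided by $v_n$. Define $Z_n$ likewise from the set of its points at distance more than $1$ from its boundary. Put $X_n=Z_n=0$ if there is no block. By Campbell's formula, $\lambda\E X_n$ and $\lambda\E Z_n$ are the probabilities that the origin lies in a set of the corresponding kind in the invariant embedding. Both tend to $1$. We have $X_n\ge Z_n$, and $X_n\ge Y_n$ whenever the block exists. It follows that $X_n\to Y$ and $Z_n\to Y$ in $L^1$.

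Let $D$ be the $(n+1)$-block with $o$ inside. It contains a drawing of $\Pi_n$, whose marked faces $f$ are the $n$-blocks in $D$. Put
$$\Xi_n=\frac1{v_{n+1}}\Bigl(\area\Bigl(D\setminus\bigcup_f f^1\Bigr)+\sum_f|\area(f^1)-Yv_n|\Bigr),$$
with $\Xi_n=0$ if $D$ does not exist. By the MTP,
$$\E\Xi_n\le\E X_{n+1}-\E Z_n+\E|Z_n-Y|\to0 .$$
Rescale this drawing by the factor $(Yv_n)^{-1/2}$, which is at least $r_n$ when $Y\le n$. Its defect for the radius $r_n$ is then at most
$$\frac{v_{n+1}\Xi_n}{Yv_n}\le\frac{5\,\Xi_n}{Y}\,|\Pi_n| .$$
This is less than $\eps_0|\Pi_n|$ with probability tending to $1$, contrary to Proposition \ref{pattern}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Given such a tiling, choose a uniform point in each tile. Join it to the midpoint of each boundary segment that the tile shares with a neighbor. By convexity, this gives an invariant locally finite embedding with at most one bend per edge, contradicting Theorem \ref{one}.
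\end{proof}

\section{Further directions and open problems}

The main question left open is the exact constant.

\begin{quest}
Does Theorem \ref{three} hold with two bends per edge?
\end{quest}

Apart from the values of the constants, the proof of Theorem \ref{one} uses the restriction to one bend only in Lemma \ref{fat}. A version of that lemma for two bends, with any pattern in place of $\Sigma^k$ that has comparable size and degree bounds, would give a negative answer.

Our counterexample is designed to have many widely separated scales. We do not know what happens for the standard random maps.

\begin{quest}
Does the simple UIPT have an invariant straight-line embedding?
\end{quest}

\end{document}
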